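# Monotonic sub-band spacing of a two sub-band Si quantum well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the bonding–anti-bonding gap of a symmetric double gate quantum well in the self-consistent Hartree approximation, with hard walls and at most two occupied sub-bands. We prove that the gap decreases strictly with the population of either sub-band. In equilibrium it therefore decreases strictly with electron density and with well thickness, at any Coulomb coupling and for any fixed in-plane density of states. In wide wells the decrease is exponential in $n^{1/3}t_{\rm W}$, and we identify the coefficient. For unscreened short range roughness the conductivity falls at the second sub-band threshold by a factor between 2 and 5, whatever the disorder strengths of the two interfaces.

## 1. Introduction

Electrons in a wide quantum well repel each other and form two layers, whose coupling is tuned by the density [1]. Prunnila and Ahopelto [2] studied this regime in a 14 nm SiO$_2$-Si-SiO$_2$ well. At balanced gate bias their measured sub-band spacing fell monotonically from 2.3 to 0.3 meV as the density rose from about $0.7\times10^{16}$ to $3.0\times10^{16}$ m$^{-2}$. This spacing enters the resistance resonance [3,4] and controls the quantum Hall states of wide GaAs wells, where recent work still obtains its density dependence numerically [5].

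Rigorous work on the Hartree problem has established existence and uniqueness [6], and the high density boundary layer at one wall [7]. For prescribed symmetric potentials, Ashbaugh and Benguria [8] showed that adding a symmetric potential which decreases away from the center cannot increase the gap. This compares a populated well with an empty one, but it does not suffice to compare two populated wells. At high density, added electrons deplete the center, so the *change* of the Hartree potential is not monotonic on the half well.

In this work we prove the monotonicity for the full nonlinear two sub-band problem. We know of no earlier proof.

## 2. Model

The well is undoped and has hard walls, thickness $t_{\rm W}=2L$, perpendicular mass $m_z$ and permittivity $\varepsilon$. Only the bonding ($j=0$) and anti-bonding ($j=1$) sub-bands may be occupied. Exchange and correlation are omitted, as in the calculations of Refs. [2,5]. Energies are multiplied by $2m_z/\hbar^2$, and the sheet densities are written as

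$$a=\frac{m_ze^2}{\varepsilon\hbar^2}\,n_{\rm B},\qquad b=\frac{m_ze^2}{\varepsilon\hbar^2}\,n_{\rm AB},\qquad M=a+b. \tag{1}$$

At balanced bias it suffices to consider $0\le x\le L$, with $x=0$ at the center. The Hartree equations are

$$-\psi_j''+V\psi_j=E_j\psi_j,\quad V(x)=\int_x^L Q,\quad Q=aA_0+bA_1,\quad A_j(x)=\int_0^x\psi_j^2. \tag{2}$$

Here $\psi_0'(0)=\psi_1(0)=\psi_j(L)=0$, $A_j(L)=1$, and $\psi_j>0$ on $(0,L)$. The gap is $\Delta=E_1-E_0>0$.

We use Nier's convex formulation [6]. Each $E_j$ is a simple lowest eigenvalue for its boundary conditions. It is therefore a concave analytic functional of $Q\in L^2(0,L)$, and its gradient is $A_j$. Equation (2) describes the unique minimizer of the strongly convex functional $\frac12\int Q^2-aE_0[Q]-bE_1[Q]$. The Hessian is $1+K$, where the screening operator $K$ is symmetric and non-negative. By the implicit function theorem and the differential equations, the solution is jointly analytic in $x$ and $a,b\ge0$.

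Let $\delta=\partial_a-\partial_b$ denote a transfer of electrons to the bonding sub-band. Since $\partial_aQ=(1+K)^{-1}A_0$ and $\partial_bQ=(1+K)^{-1}A_1$, the bare and screened charge transfers are

$$G=A_0-A_1,\qquad g=\delta Q=(1+K)^{-1}G.$$

The gradient of $\Delta$ is $-G$. The symmetry of $K$ then gives

$$\partial_a\Delta=-\int_0^L gA_0,\qquad \partial_b\Delta=-\int_0^L gA_1. \tag{3}$$

For $a,b>0$ we use the notation

$$u=u_0=\sqrt a\,\psi_0,\quad v=u_1=\sqrt b\,\psi_1,\quad \rho_j=u_j^2,\quad \rho=\rho_0+\rho_1,\quad Q_j=\int_0^x\rho_j,$$

$$U_j=V-E_j,\qquad U=U_0,\qquad r=v/u=\tan\theta,\qquad R=r'/r.$$

The function $U$ is strictly decreasing, because $U'=-Q$. The Wronskian

$$W=uv'-u'v=u^2r'=\rho\,\theta'=\Delta\int_x^L uv \tag{4}$$

is positive and decreasing on $[0,L)$. Hence $\psi_1/\psi_0$ increases, and $G>0$ on $(0,L)$ for all $a,b\ge0$.

## 3. Results and discussion

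### 3.1 Sub-band spacing at balanced gate bias

**Theorem 1.**

(i) For $a,b>0$, one has $0<g<G$ on $(0,L)$. Screening weakens the charge transfer everywhere and reverses it nowhere.

(ii) For $a,b\ge0$, one has $\partial_a\Delta<\partial_b\Delta<0$. At fixed populations with $M>0$, the product $L^2\Delta$ decreases strictly with $L$.

(iii) Suppose the equilibrium populations are $N_j(E_F-E_j)$, where $N_0$ and $N_1$ are any fixed non-decreasing functions. Then $\Delta$ decreases strictly with the total density $n>0$ and with $t_{\rm W}$.

The functions $N_j$ may include temperature, band tails, spin and valley splittings, or broadened Landau levels, provided these are held fixed and higher sub-bands can be neglected.

Part (i) is proved in Secs. 3.2 and 3.3. We first deduce the other parts from it.

*Proof of (ii).* By continuity $g\ge0$ also when $ab=0$, and $g\not\equiv0$ because $G\not\equiv0$. Equation (3) and $A_0>A_1>0$ give the first claim. Rescaling Eq. (2) gives $L^2\Delta(a,b,L)=\Delta(aL^3,bL^3,1)$, and the second claim follows.

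*Proof of (iii).* Compare two equilibria with $\tilde M\ge M$ and $\tilde L\ge L$, at least one inequality being strict. Suppose $\tilde\Delta\ge\Delta$.

If $\tilde b\le b$, then $\tilde a\ge a$. If $\tilde b>b$, then $E_F-E_1$ has increased. So has $E_F-E_0=E_F-E_1+\Delta$, and again $\tilde a\ge a$.

By (ii), $\Delta$ is strictly decreasing in each of the independent variables $(a,M,L)$. Thus $\tilde\Delta<\Delta$, a contradiction. ∎

### 3.2 Shape of the sub-band wave functions

We repeatedly use the monotone form of l'Hôpital's rule. If $p$ and $q$ vanish at the same end of an interval, $q'\ne0$, and $p'/q'$ is monotonic, then $p/q$ is monotonic in the same sense.

**Lemma 1.** The function $r$ is strictly concave, and $4Q_1>r^2Q_0$ on $(0,L]$.

*Proof.* Put $Z=\Delta u^2v+3u'W$. It vanishes at $0$ and $L$, and $Z'=uW(\Delta+3U)$. Since $U$ strictly decreases, $Z>0$ on $(0,L)$. Therefore

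$$r''=-\frac{2Z+\Delta u^2v}{3u^3}<0,\qquad \Big(\frac{r'}{u}\Big)'=-\frac{Z}{u^4}<0.$$

Let $I(x)=\int_0^xu$. The rule above shows that $r/I$ strictly decreases, that $-u'/I$ increases, and then that $u^2/(I(L)^2-I^2)$ increases.

Fix $x$ and use $t=I/I(x)$ as the variable on $(0,x)$. There $r>t\,r(x)$. Also $u=\chi(t)\sqrt{1-t^2}$ with $\chi$ increasing, because $(I(L)^2-I^2)/(I(x)^2-I^2)$ is non-decreasing. Hence

$$\frac{4Q_1(x)}{r(x)^2}-Q_0(x)>I(x)\int_0^1\chi(t)\sqrt{1-t^2}\,(4t^2-1)\,dt\ge0.$$

The last step holds because the integral vanishes for constant $\chi$, and $4t^2-1$ changes sign once, from negative to positive. ∎

It follows that $0<xR<1$ on $(0,L)$. It also follows that $\theta'=r'/(1+r^2)$ and $\Pi\equiv W\theta'=\rho\theta'^2$ are decreasing.

The Hartree equations have the first integral $P=\sum_j(u_j'^2-U_j\rho_j)-Q^2/2$, which is independent of $x$. With $S=u'^2+v'^2$ we have $\rho'^2+4W^2=4\rho S$, and therefore

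$$\frac{\rho'^2+4W^2}{\rho}-\rho''=2P+Q^2. \tag{5}$$

We will vary this identity at fixed enclosed charge, as in the Lagrangian description of a one-dimensional plasma [9]. The relevant operator is

$$\mathcal L\eta=-(\rho\eta')'+\Big(\frac{3\rho'^2}{\rho}-3\rho''-4\Pi\Big)\eta. \tag{6}$$

Let $D$ be a first order derivative such that $D\rho=\rho\eta$ and $D(p')=(Dp)'+\eta p'$ for every function $p$. Then $D\rho'=\rho\eta'+2\rho'\eta$ and $D\rho''=\rho\eta''+3\rho'\eta'+3\rho''\eta$. Applying $D$ to Eq. (5) gives

$$\mathcal L\eta+8\theta'\,DW=D(2P+Q^2). \tag{7}$$

**Lemma 2.** There is a piecewise smooth $C^1$ function $F$ on $[0,L)$ such that, on $(0,L)$, we have $F>0$ and $\mathcal LF>0$, and $k=\theta'F\rho^2/(uv)$ is non-increasing.

*Proof.* Put $\bar U=U-\Delta/2$ and

$$F_1=\frac{\rho'}{\rho^2},\quad F_2=\frac{uv}{\rho^2},\quad H=u'v'-\bar Uuv,\quad C=2H-\Delta uv\cos2\theta.$$

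Since $H(0)=0$ and $H'=Quv+\Delta W/2$, we have $H>0$ for $x>0$. Moreover,

$$\mathcal LF_1=2Q+\frac{8\Delta\theta'uv}{\rho},\qquad \mathcal LF_2=\frac{2H+C}{\rho},\qquad \Big(\frac{F_1}{F_2}\Big)'=-\frac{\rho\,C}{u^2v^2}. \tag{8}$$

The first identity is Eq. (7) with $D=\rho^{-1}\partial_x$. The other two follow by inserting $\rho'^2+4W^2=4\rho S$ and

$$(uv)''=2\bar Uuv+2u'v',\quad \rho''=2S+2\bar U\rho+\Delta\rho\cos2\theta,\quad (uv)'\rho'=2uvS+2\rho u'v'.$$

We claim that $C>0$ at interior points where $U\le0$. Note that $C>2H_0$, where $H_0=u'v'-Uuv$. Since $u''=Uu$ with $U$ decreasing, $u$ has a single maximum $x_p\ge0$, and $U(x_p)\le0$. For $x\le x_p$ we have $u'\ge0$, so $v'>0$ by Eq. (4). Thus $H_0\ge0$ there whenever $U\le0$, and in particular at $x_p$. For $x>x_p$ we have $H_0'=Quv-\Delta u'v>0$. This proves the claim.

Let $x_1$ be the last zero of $C$ in $(0,L)$, or $0$ if there is none. On $(0,x_1]$ we have $U>0$, so $u'$, $v'$ and $F_1$ are positive. Take $F=F_2$ for $x\ge x_1$, and continue it to the left as a constant multiple of $F_1$. By Eq. (8), $F$ is $C^1$ and $\mathcal LF>0$.

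For $x\ge x_1$ we have $k=\theta'$, which decreases. On $(0,x_1]$, $k$ is a positive multiple of

$$R\,\frac{u'}{u}+\frac{r'^2}{1+r^2}.$$

The second term decreases by Lemma 1. For the first term,

$$\Delta+3R\,\frac{u'}{u}=\frac{Z}{u^2v},\qquad \frac{Z'}{(u^2v)'}=\frac{\Delta+3U}{1+3u'v/W}.$$

On $(0,x_1]$ the last numerator is positive and decreasing, while the denominator is positive and increasing. L'Hôpital's rule shows that $Z/(u^2v)$ decreases. ∎

### 3.3 Screened charge transfer

We prove Theorem 1(i) by continuation in $(a,b)$.

For all populations $g(0)=0$ and $g(L)=g'(L)=g''(L)=0$. Thus $g/[x(L-x)^3]$ is jointly continuous in $x\in[0,L]$ and $a,b\ge0$. At $a=b=0$ it is strictly positive, because there

$$g=G=\frac1\pi\sin\frac{\pi x}{L}\Big(1+\cos\frac{\pi x}{L}\Big).$$

The set of $(a,b)\in(0,\infty)^2$ for which it is strictly positive on $[0,L]$ is therefore open and non-empty. We show that this set is relatively closed, so that it is the whole quadrant.

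Assume $a,b>0$ and $g\ge0$. We must prove that $g'''(L)<0$, and that $g$ and $g'$ have no common zero in $[0,L)$.

**Step 1: signs of the response.** Define

$$w_j=\frac{\delta u_j}{u_j},\qquad \phi_j=\delta U_j,\qquad J_j=\rho_jw_j',\qquad \Gamma_j=\int_0^x gQ_j\ge0,$$

and put $J=J_0+J_1$ and $\Gamma=\Gamma_0+\Gamma_1$. The $w_j$ are smooth on $[0,L]$, since the zeros of $u_j$ are simple and fixed. Varying Eq. (2) gives

$$\phi_j'=-g,\quad J_j'=\rho_j\phi_j,\quad J_j(0)=J_j(L)=0,\quad g'=2\sum_j\rho_jw_j. \tag{9}$$

Integration by parts gives $J_j=Q_j\phi_j+\Gamma_j$.

Each $\phi_j$ is non-increasing and non-constant, and $\int_0^L\rho_j\phi_j=0$. Hence $J_j>0$ on $(0,L)$, and both $w_j$ increase. Since $g'(0)=2\rho(0)w_0(0)\ge0$, we have $w_0\ge0$ and $\delta Q_0\ge0$ everywhere. Finally, $\phi_1-\phi_0=-\delta\Delta=\int_0^L gG>0$.

**Step 2: the wall.** The variation of the first integral is

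$$\delta P=\sum_j\Big[2(u_j'^2-U_j\rho_j)w_j+2\frac{u_j'}{u_j}J_j-\rho_j\phi_j\Big]-Qg.$$

By Eq. (9), the right side is the $x$-derivative of $\sum_j[\rho_j'w_j-4J_j+3Q_j\phi_j-2U_j\delta Q_j]$. This sum vanishes at $x=0$. Using $\sum_j\rho_j'w_j=g''/2-J$, we obtain the virial identity

$$x\,\delta P=\tfrac12g''-2J-3\Gamma-2U_1g-2\Delta\,\delta Q_0. \tag{10}$$

At the wall $P=\frac12\rho''(L)-\frac12M^2$, with $\delta M=0$ and $\delta Q_0(L)=1$. Therefore

$$\tfrac12g'''(L)=\delta P=-\frac{3\Gamma(L)+2\Delta}{L}<0. \tag{11}$$

**Step 3: an inequality at a double zero.** Suppose that $g=g'=0$ at some $x_*\in[0,L)$. A subscript $*$ denotes a value at this point. We have $g''_*\ge0$.

Put $\xi=g/\rho\ge0$ and $\eta=\xi'$. The derivative $D=\delta-\xi\partial_x$ satisfies the conditions for Eq. (7), with $DQ=0$ and $DW=\delta W+\Delta uv\,\xi$. Hence

$$\mathcal L\eta=2h-8\Delta\theta'uv\,\xi\le2h,\qquad h\equiv\delta P-4\Pi\,\frac{\delta W}{W}. \tag{12}$$

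By Eq. (4), $\delta W/W$ equals $\delta\Delta/\Delta$ plus the average of $w_0+w_1$ over $(x,L)$ with weight $uv$. It is therefore increasing. Since $\delta P<0$ and $\Pi$ decreases,

$$h(x)\le h_*\,\Pi(x)/\Pi_*\qquad\text{for }x\ge x_*. \tag{13}$$

The function $\xi$ is analytic, non-negative and not identically zero. It vanishes at $x_*$ and at $L$, and $\eta_*=0$. So $\eta>0$ on an interval $(x_*,x_2)$ with $x_2<L$, $\eta(x_2)=0$ and $\eta'(x_2)\le0$.

Green's identity, Lemma 2 and $(\rho\eta')_*=g''_*$ give

$$\int_{x_*}^{x_2}F\,\mathcal L\eta=\int_{x_*}^{x_2}\eta\,\mathcal LF+F_*g''_*-(F\rho\eta')(x_2)>F_*g''_*\ge0. \tag{14}$$

Equations (12)–(14) imply $h_*>0$.

If $x_*=0$, then $\eta'(0)=0$ by symmetry. Equation (12) gives $-\rho(0)\eta''(0)=2h_*>0$, which contradicts $\eta>0$ on $(0,x_2)$.

Thus $x_*>0$. Since $F\Pi=k\,\theta'\sin\theta\cos\theta$ and $k$ is non-increasing, we have $\int_{x_*}^{x_2}F\Pi\le\frac12k_*\cos^2\theta_*$. Inserting this in Eqs. (12)–(14), and using $\theta'=R\sin\theta\cos\theta$, yields

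$$h_*>R_*\sin^2\theta_*\;g''_*. \tag{15}$$

**Step 4: the contradiction.** All quantities are now evaluated at $x_*$. Put $\lambda=xR\in(0,1)$.

Since $g'=0$, we may write $\rho_0w_0=-\rho_1w_1=c\ge0$. Then

$$\tfrac12g''=J-2cR\le J.$$

Eliminating $c$ from $\delta W=W(w_0+w_1)+uv(w_1'-w_0')$ gives

$$4\Pi\,\frac{\delta W}{W}=4\theta'\delta W=R\,\big[g''\cos2\theta+2(J_1-J_0)\big].$$

Together with Eq. (10), this gives

$$xh=\big(\tfrac12-\lambda\cos2\theta\big)g''-2(1-\lambda)J_0-2(1+\lambda)J_1-3\Gamma-2\Delta\,\delta Q_0.$$

Equation (15) and $\delta Q_0\ge0$ now imply

$$\tfrac12g''\,(1-2\lambda\cos^2\theta)>2(1-\lambda)J_0+2(1+\lambda)J_1+3\Gamma.$$

The right side is positive, so the bracket on the left is positive. We may therefore replace $g''/2$ by its upper bound $J_0+J_1$. With $\beta=2\lambda\sin^2\theta-1$, the result is

$$\beta J_0>(1+2\lambda+2\lambda\cos^2\theta)J_1+3\Gamma\ge J_1+\Gamma. \tag{16}$$

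This requires $\beta>0$. On the other hand,

$$\beta\le\frac{r^2-1}{r^2+1}\le\min\Big(1,\frac{r^2}{4}\Big),$$

so $\beta Q_0\le Q_1$ by Lemma 1. From Step 1, $J_1\ge0$ and $J_1\ge Q_1\phi_1\ge Q_1\phi_0$. Hence

$$\beta J_0=\beta Q_0\phi_0+\beta\Gamma_0\le Q_1\max(\phi_0,0)+\Gamma\le J_1+\Gamma,$$

which contradicts Eq. (16).

No double zero exists. The continuation is complete, and $g>0$ on $(0,L)$ for all $a,b>0$.

For the upper bound, let $\bar w_j$ be the mean of $w_j$ over $(0,L)$ with weight $\rho_j$. Then

$$g-G=2\sum_j\int_0^x\rho_j\,(w_j-\bar w_j)<0,$$

because each $w_j$ is strictly increasing. ∎

### 3.4 Wide well limit

Each layer of a wide well approaches the one-wall state studied in Ref. [7]. This state fixes the rate at which the gap closes.

**Theorem 2.** Let $X=M^{1/3}L\to\infty$ with $a\ge b\ge0$. Then, uniformly in $b/a$,

$$\ln(L^2\Delta)=-\big(s+o(1)\big)X,\qquad X=\frac{t_{\rm W}}2\Big(\frac{m_ze^2n}{\varepsilon\hbar^2}\Big)^{1/3}. \tag{17}$$

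Here $s=f'(0)$, where $f$ is the unique positive solution of

$$f^2f''=-m^2\quad(0<m<1),\qquad f(0)=f(1)=0. \tag{18}$$

The constant satisfies $3/4\le s^3\le2/\sqrt3$, so that $0.90<s<1.05$.

*Proof.* Scale to $M=1$ and put $y=L-x$. Since $0\le V\le y$, a trial function supported in $y\le1$ gives $E_0<E_1\le\pi^2+1$. From $\int QA_j=\int V\psi_j^2\le E_j$ we get $\int Q^2\le E_1$. Since $Q$ is monotonic and $a\ge1/2$,

$$A_1\le A_0\le2Q\le2(E_1/y)^{1/2}.$$

Thus the $\psi_j$ are bounded in $H^1$, and no probability escapes to large $y$. Any sequence with $L\to\infty$ has a subsequence along which $a$ and $E_j$ converge, and $V$ and $\psi_j$ converge locally uniformly in $y$.

The two limiting wave functions are non-negative normalized eigenfunctions of one half-line operator. They cannot be orthogonal, so they coincide. Call the limit $\psi$ and its energy $E$. In particular, $\Delta\to0$ and $\int\psi_0\psi_1\to1$.

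In the limit $dV/dy=m(y)\equiv\int_y^\infty\psi^2$. The first integral is constant and integrable on the half line, so $P=0$. Writing $\psi^2=f(m)$ turns Eq. (5), with $W=0$, into Eq. (18).

If $f_-$ is positive inside, vanishes at both ends and obeys $f_-^2f_-''\ge-m^2$, then $f_-\le f$. Indeed, $f_--f$ would have a positive second derivative at a positive maximum. This proves uniqueness.

Concavity gives $f\ge{\rm const}\cdot m$ near $0$. So $f''$ is bounded there, and $0<s<\infty$. Consequently

$$V-E=\frac{f'^2}{4}-\frac{m^2}{2f}\to\kappa^2\quad\text{as }y\to\infty,\qquad \kappa=s/2.$$

Given a small $\epsilon>0$, choose $y_0$ at which $|V-E-\kappa^2|<\epsilon$ and $\psi^2<\epsilon$. Put $x_0=L-y_0$. For large $L$ we have $U_j\ge\kappa_-^2\equiv\kappa^2-2\epsilon$ on $[0,x_0]$. Sturm comparison then gives

$$\psi_j(x)\le2\psi_j(x_0)\,e^{-\kappa_-(x_0-x)}.$$

Integrating the density twice gives $V(0)-V(x_0)=O(\epsilon)$. Hence $U_j=\kappa^2+O(\epsilon)$ throughout $[0,x_0]$.

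Comparison with the cosh and sinh solutions shows that $\ln\psi_0(0)$ and $\ln\psi_1'(0)$ both equal $-(\kappa+O(\epsilon))L+O(1)$ at fixed $\epsilon$. Equation (4) at the center is the Herring formula [10],

$$\Delta\int_0^L\psi_0\psi_1=\psi_0(0)\,\psi_1'(0).$$

Since $\epsilon$ and the original sequence were arbitrary, Eq. (17) follows.

It remains to bound $s$. The function $f_-=(3/4)^{1/3}m(1-m)^{2/3}$ obeys $f_-^2f_-''=-m^2(1-5m/6)$. Thus $f\ge f_-$ and $s^3\ge3/4$.

For the upper bound, put $m_0=\sqrt3s^3/2$, $z=m/m_0$ and $\tilde f=sm\sqrt{1-z}$. Then

$$\tilde f^2\tilde f''=-\frac{2}{\sqrt3}\,\frac{1-3z/4}{\sqrt{1-z}}\,m^2\le-m^2.$$

The difference $f-\tilde f$ starts with zero value, zero slope and positive curvature. It is convex as long as it is positive, so it stays positive on $(0,\min(1,m_0))$. Since $f(1)=0$, we must have $m_0\le1$. ∎

With $m_z=0.916m_e$ and $\varepsilon=11.7\varepsilon_0$, the density range of Ref. [2] corresponds to $X\approx3.5$–$5.8$. The factor $e^{-sX}$ falls by about 7 to 10 over this range, and the measured gap fell by about 8. This is only an order of magnitude comparison, because $X$ is moderate and Eq. (17) leaves the prefactor undetermined.

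### 3.5 Conductivity and mobility

At zero temperature, with a constant density of states $\mathcal D$, the anti-bonding sub-band is occupied exactly when $n>\mathcal D\Delta$. By Theorem 1, $n-\mathcal D\Delta$ increases strictly with $n$. The balanced gate line therefore has a single threshold, above which $n_{\rm B}-n_{\rm AB}$ strictly decreases.

Inter-sub-band scattering is known to lower the conductivity at such a threshold [11]. Lemma 1 bounds the size of this step in a simple scattering model.

Consider independent, delta-correlated, unscreened roughness on the two interfaces, treated in the Born–Boltzmann approximation. The matrix elements are proportional to products of wave function slopes at the wall [12]. At balanced bias both walls have the same $p_j=\psi_j'(L)^2$. The scattering is isotropic, so

$$\frac1{\tau_j}=(\gamma_{\rm top}+\gamma_{\rm back})\,p_j\sum_{i\ {\rm occupied}}p_i,\qquad \sigma=\frac{e^2}{m_t}\,(n_{\rm B}\tau_0+n_{\rm AB}\tau_1). \tag{19}$$

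Here $m_t$ is the in-plane mass, and $\gamma_{\rm top}$ and $\gamma_{\rm back}$ are the disorder strengths, not both zero.

Since $r$ increases, $b<r(L)^2a$. Lemma 1 gives $r(L)^2a<4b$. Together these say that $1<p_1/p_0<4$. The argument does not depend on the normalization of $v$, so it also holds at $b=0$.

Above the threshold the mobility ratio is $\mu_{\rm B}/\mu_{\rm AB}=p_1/p_0$. At the threshold the rate $1/\tau_0$ is multiplied by $1+p_1/p_0$. Therefore

$$1<\frac{\mu_{\rm B}}{\mu_{\rm AB}}<4,\qquad 2<\frac{\sigma(\text{just below threshold})}{\sigma(\text{just above threshold})}<5. \tag{20}$$

Level broadening and screening will alter the step in a real sample. Equation (20) therefore does not exclude the band tail scattering proposed in Ref. [2]. We also do not treat the resonance line shape away from balanced bias [4].

## 4. Summary

The monotonic fall of the sub-band spacing, observed in one Si well in Ref. [2], holds for every symmetric, undoped, hard wall Hartree well with at most two occupied sub-bands. It holds in both density and thickness, and for any fixed in-plane density of states. The reason is that screening never reverses the charge transfer between the two sub-bands.

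In wide wells the gap closes exponentially in $n^{1/3}t_{\rm W}$, with the coefficient set by Eq. (18). For unscreened short range roughness, the mobility ratio and the conductivity step obey the bounds (20). Exchange and correlation, finite barriers and a third occupied sub-band lie outside these results.
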